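# Finite entropy and finite energy via three circles and one barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Nezza, Guedj and Lu proved a Moser–Trudinger inequality for finite energy potentials on a compact Kähler manifold. They deduced that finite entropy potentials lie in $\mathcal E^{n/(n-1)}$. We give an elementary proof of both theorems, including compactness and sharpness. It uses no plurisubharmonic envelope and solves no Monge–Ampère equation. Comparison with the explicit function $\log(|z|^2+r^2)$ shows that a sublevel set of small Monge–Ampère mass contains only very small balls. The three circles theorem then shows that a deeper sublevel set has very small volume.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$ such that $dV=\omega^n$ has mass $1$. An $\omega$-psh function $\varphi$ is *normalized* if $\sup_X\varphi=-1$.

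For bounded $\varphi$, let $\mu_\varphi=(\omega+dd^c\varphi)^n$, a probability measure. In general, put
$$\varphi^k=\max(\varphi,-k),\qquad \mu_\varphi=\lim_{k\to\infty}\mathbf 1_{\{\varphi>-k\}}\,\mu_{\varphi^k}.$$
The class $\mathcal E$ consists of those $\varphi$ with $\mu_\varphi(X)=1$. For $0<p<\infty$ and $\varphi,\psi\in\mathcal E$, set
$$E_p(\varphi)=\int_X|\varphi|^p\,d\mu_\varphi,\qquad I_p(\varphi,\psi)=\int_X|\varphi-\psi|^p\,(d\mu_\varphi+d\mu_\psi),$$
and let $\mathcal E^p=\{\varphi\in\mathcal E:E_p(\varphi)<\infty\}$. Convergence in $\mathcal E^p$ means $I_p\to0$. For $p\ge1$ this is convergence in Darvas's metric $d_p$ [Da].

For a probability measure $\mu=f\,dV$, put $\operatorname{Ent}(\mu)=\int f\log f\,dV$. The entropy is $+\infty$ if $\mu$ has no density. For $H\ge0$ let
$$\operatorname{Ent}_H=\{\varphi\in\mathcal E\text{ normalized}:\ \operatorname{Ent}(\mu_\varphi)\le H\}.$$
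Finally, let $p^*=n/(n-1)$, with $p^*=\infty$ if $n=1$.

We prove the two main theorems of [DGL].

**Theorem A.** *Let $H\ge0$ and $0<p<\infty$.*

1. *If $p\le p^*$, there are $c,C>0$ depending only on $X,\omega,p$ such that every $\varphi\in\operatorname{Ent}_H$ satisfies*
$$E_p(\varphi)\le C(1+H)^p,\qquad \int_X\exp\big(c(1+H)^{-p/n}|\varphi|^{1+p/n}\big)\,dV\le C.$$
*In particular, for $n\ge2$, finite entropy potentials belong to $\mathcal E^{n/(n-1)}$.*
2. *If $p<p^*$, every sequence in $\operatorname{Ent}_H$ has a subsequence converging in $L^1$ and in $\mathcal E^p$ to an element of $\operatorname{Ent}_H$.*
3. *If $n=1$, finite entropy potentials are continuous.*
4. *If $n\ge2$, the exponent is sharp. For each $p>p^*$ some finite entropy potential is not in $\mathcal E^p$, and for large $H$ the set $\operatorname{Ent}_H$ is not relatively compact in $\mathcal E^{p^*}$.*

**Theorem B.** *For $p>0$ there are $c,C>0$ depending only on $X,\omega,p$ such that every normalized $\varphi\in\mathcal E^p$ satisfies*
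$$\int_X\exp\big(c\,E_p(\varphi)^{-1/n}|\varphi|^{1+p/n}\big)\,dV\le C.$$

### Earlier proofs

Berman and Berndtsson [BB] proved Theorem B for $p=1$ and integral Kähler classes. The compact inclusion of $\operatorname{Ent}_H$ in $\mathcal E^1$ is [BBEGZ, Theorem 2.17]. The proofs of the general estimates known to me all construct an auxiliary $\omega$-psh function by solving a nonlinear problem.

* **An obstacle problem.** The proof in [DGL] takes the $\omega$-psh envelope of $-a(-\varphi)^{1+p/n}$. It uses smooth approximation and the Berman–Demailly regularity theorem [BD]. Di Nezza, Trapani and Trusiani [DTT] use instead the fact that the Monge–Ampère measure of an envelope is carried by the contact set. That fact rests on the Bedford–Taylor solution of the Dirichlet problem.
* **An auxiliary Monge–Ampère equation.** Guo, Phong and Tong [GPT], Guo and Phong [GP], and Liu [Li] use Yau's theorem and a maximum principle. Dang, Zhang and Zhou [DZZ] combine auxiliary equations with envelopes.

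To deduce Theorem A, [DGL] uses three further theorems: solvability of the Monge–Ampère equation in $\mathcal E^p$ [GZ07, Theorem C], uniqueness in $\mathcal E$ [Di], and the compactness theorem of [BBEGZ].

### What is new

The contribution is the proof, which uses none of these results. Its only auxiliary function is a cut-off of $\log(|z-x|^2+r^2)$, and it applies directly to singular $\varphi$. Two short lemmas give the following estimate.

**Proposition C.** *There are $c,C>0$ depending only on $(X,\omega)$ such that for every normalized $\varphi\in\mathcal E$ and every $t>0$,*
$$V(\varphi<-6t)\le C\exp\Big(-\frac{c\,t}{\mu_\varphi(\varphi\le-t)^{1/n}}\Big).$$
*The right side is read as $0$ if the denominator vanishes.*

Theorem B then follows from Chebyshev's inequality. In Theorem A, a truncation replaces the existence and uniqueness theorems, and compactness is proved directly. I do not treat the big classes or more general equations covered by some of the papers above.

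Several of the ideas have classical sources. Lemma 1 is a finite-scale form of the bound of a Lelong number by the Monge–Ampère mass, and it uses a test function as Kołodziej does [Ko]. Lemma 2 is a finite-scale form of Skoda's theorem [Sk], close to the Remez-type inequalities of [Br]. In domains, estimates of the same shape as Proposition C are known through capacity theory [ACKPZ]. Passing from Theorem B to Theorem A by entropy duality is the idea of [BBEGZ, DGL], and the examples in §4.4 are adapted from [DGL].

## 2. Tools

We use the following textbook facts. See [GZ17] for background.

**(F1)** The normalized $\omega$-psh functions form a compact subset of $L^1(X)$.

**(F2) Locality** [BT]. Let $\varphi\in\mathcal E$ and let $v$ be bounded and $\omega$-psh. Then $\mu_{\max(\varphi,v)}$ equals $\mu_\varphi$ on $\{\varphi>v\}$ and equals $\mu_v$ on $\{\varphi<v\}$.

The unbounded case reduces to the bounded one on replacing $\varphi$ by $\varphi^k$ with $k>\sup|v|$. Since all three measures have mass $1$, we get the comparison principle
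$$\mu_v(\varphi<v)\le\mu_\varphi(\varphi\le v).\tag{1}$$

**(F3) Hörmander's lemma** [Hö, §4.4]. If $\psi$ is psh on the unit ball of $\mathbb C^n$, with $\psi<1$ and $\psi(0)=0$, then $\int_{|\zeta|\le1/2}e^{-\psi}\le C_n$ for Lebesgue measure.

This is a one-variable fact, and we recall why. For $n=1$, the Riesz formula writes $1-\psi$ as a nonnegative harmonic function plus the Green potential of a measure $\nu$ with $\int\log(1/|w|)\,d\nu\le1$. The part of $\nu$ in $|w|<e^{-2/3}$ has mass at most $3/2$. By Jensen's inequality, the exponential of its potential is at most an average of the integrable functions $(2/|\zeta-w|)^{3/2}$. The other terms are bounded on $|\zeta|\le1/2$ by Harnack's inequality, since $e^{-2/3}>1/2$. For $n>1$, integrate over the complex lines through $0$.

The last fact is needed only for compactness.

**(F4)** If $w_j\ge w$ are uniformly bounded $\omega$-psh functions and $w_j\to w$ in $L^1$, then $\mu_{w_j}\to\mu_w$ weakly.

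Indeed, $h_j=w_j-w\ge0$ tends to $0$ at every point by the sub-mean value inequality. Write $\omega_w=\omega+dd^cw$. For smooth $\xi$, integration by parts gives
$$\Big|\int\xi\,d(\mu_{w_j}-\mu_w)\Big|\le C_\xi\sum_{a=0}^{n-1}\int h_j\,\omega\wedge\omega_{w_j}^a\wedge\omega_w^{n-1-a}\le nC_\xi\int h_j\,\omega\wedge\omega_w^{n-1}\to0.$$
The second inequality holds because $\int h_j\,dd^ch_j\wedge T\le0$ for closed positive $T$.

## 3. Proof of Proposition C and Theorem B

Fix finitely many coordinate charts $\{|z|<3\}$ such that the sets $\{|z|<1\}$ cover $X$. Choose them so small that on each one $\omega=dd^c\rho$ with $\rho$ smooth and $0\le\rho\le1$. An *$r$-ball* is a closed Euclidean ball $B(x,r)$ with $|x|<1$ in one of these charts. We always take
$$r=e^{-L},\qquad L\ge2,$$
so that $5r<1$. In the two lemmas, constants depend only on $(X,\omega)$ and the charts.

Fix a normalized $\varphi\in\mathcal E$ and $t>0$, and put $m(t)=\mu_\varphi(\varphi\le-t)$. In each chart $u=\varphi+\rho$ is psh and
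$$\varphi\le u\le\varphi+1\le0.$$
Given a centre $x$, put $M(R)=\max_{B(x,R)}u$. By Hadamard's three circles theorem, $M$ is a convex function of $\log R$. Since $M(1)\le0$,
$$M(R)\le\frac{\log(1/R)}{L}\,M(r)\qquad(r\le R\le1).\tag{2}$$

**Lemma 1.** *If $\varphi<-2t$ on some $r$-ball, then $m(t)^{1/n}\ge c_1t/L$.*

*Proof.* Let the ball be $B=B(x,r)$. By (F1), $M(1/2)\ge-C$, so (2) gives $M(r)\ge-CL$. Since $M(r)\le1-2t$, we obtain $t/L\le C$.

Fix a smooth $\theta:\mathbb C^n\to[0,1]$ equal to $1$ for $|z|\le1/4$ and to $0$ for $|z|\ge1/2$. Define
$$g(z)=\tfrac12\,\theta(z-x)\log\big(|z-x|^2+r^2\big),\tag{3}$$
extended by zero to $X$. Then $-L\le g\le0$. The function $g$ is psh on $|z-x|<1/4$, and elsewhere it is bounded in $C^2$ independently of $x$ and $r$. Hence $dd^cg\ge-C\omega$.

As $t/L\le C$, there is a uniform $\delta\in(0,1]$ for which
$$v=\frac{\delta t}{L}\,g-t$$
is $\omega$-psh. We have $-2t\le v\le-t$, so $B\subset\{\varphi<v\}$. By (1),
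$$m(t)\ge\mu_\varphi(\varphi\le v)\ge\mu_v(B)\ge\Big(\frac{\delta t}{L}\Big)^n\int_B(dd^cg)^n.$$
With $z=x+r\zeta$, the last integral becomes $\int_{|\zeta|\le1}\big(\tfrac12dd^c\log(1+|\zeta|^2)\big)^n$. This is a positive constant depending only on $n$. ∎

**Lemma 2.** *If every $r$-ball contains a point where $\varphi\ge-2t$, then $V(\varphi<-6t)\le Ce^{-L/2}$.*

*Proof.* Since $\varphi\le-1$, the hypothesis forces $2t\ge1$. Fix an $r$-ball $B=B(x,r)$ and choose $y\in B$ with $u(y)=M(r)\ge-2t$. By (2),
$$M(5r)-M(r)\le\frac{\log5}{L}\,|M(r)|<\frac{4t}{L}.$$
Since $B(y,4r)\subset B(x,5r)$, the function
$$\psi(\zeta)=\frac{L}{4t}\big(u(y+4r\zeta)-u(y)\big),\qquad|\zeta|<1,$$
satisfies the hypotheses of (F3).

Points of $B$ correspond to $|\zeta|\le1/2$. Where $\varphi<-6t$ we have $u<1-6t\le-4t$, hence $\psi<-L/2$. So (F3) gives
$$V\big(B\cap\{\varphi<-6t\}\big)\le Cr^{2n}e^{-L/2}.$$
The manifold is covered by at most $Cr^{-2n}$ such balls. Summing over them proves the lemma. ∎

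**Proof of Proposition C.** Let $0<L<c_1t/m(t)^{1/n}$. If $L\ge2$, Lemma 1 shows that the hypothesis of Lemma 2 holds, so
$$V(\varphi<-6t)\le Ce^{-L/2}.$$
If $L<2$, this bound is trivial once $C\ge e$. Now let $L$ increase to $c_1t/m(t)^{1/n}$. ∎

**Proof of Theorem B.** Put $E=E_p(\varphi)\ge1$. Chebyshev's inequality gives $m(t)\le Et^{-p}$. By Proposition C,
$$V(\varphi<-6t)\le C\exp\big(-cE^{-1/n}t^{1+p/n}\big)\qquad(t>0).$$
Thus $h=cE^{-1/n}(|\varphi|/6)^{1+p/n}$ satisfies $V(h>s)\le Ce^{-s}$ for all $s>0$. Therefore
$$\int_Xe^{h/2}\,dV=1+\frac12\int_0^\infty e^{s/2}\,V(h>s)\,ds\le1+C.\qquad∎$$

## 4. Proof of Theorem A

Put $q=1+p/n$. Then $p\le p^*$ is equivalent to $p\le q$, and $p<p^*$ is equivalent to $p<q$.

Let $\nu=f\,dV$ be a probability measure of finite entropy and let $h\ge0$ be measurable. Jensen's inequality applied to $\int\log(e^h/f)\,d\nu$ gives
$$\int h\,d\nu\le\operatorname{Ent}(\nu)+\log\int e^h\,dV.\tag{4}$$

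### 4.1. The energy bound

Let $\varphi\in\operatorname{Ent}_H$ and $k>1$. By (F2), the probability measures $\mu_{\varphi^k}$ and $\mu_\varphi$ agree on $\{\varphi>-k\}$. They therefore give the same mass to its complement, where $\varphi^k$ is constant. Hence
$$e_k:=E_p(\varphi^k)=\int|\varphi^k|^p\,d\mu_\varphi<\infty.$$
Apply Hölder's inequality (as $p\le q$), then (4) and Theorem B for $\varphi^k$:
$$c\,e_k^{1/p}=c\,e_k^{-1/n}e_k^{q/p}\le\int c\,e_k^{-1/n}|\varphi^k|^q\,d\mu_\varphi\le H+\log C.$$
By monotone convergence, $E_p(\varphi)\le C(1+H)^p$. Inserting this bound in Theorem B gives the exponential estimate. ∎

### 4.2. Compactness

Let $p<q$, let $\varphi_j\in\operatorname{Ent}_H$, and write $\mu_j=\mu_{\varphi_j}$. Constants may now depend on $H$. After passing to a subsequence, $\varphi_j$ converges in $L^1$ and almost everywhere to a normalized $\varphi$, and $\mu_j$ converges weakly to a probability measure $\mu$. Relative entropy is weakly lower semicontinuous, so $\operatorname{Ent}(\mu)\le H$.

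By part 1 and Fatou's lemma, the integrals $\int e^{\gamma|\varphi_j|^q}dV$ and $\int e^{\gamma|\varphi|^q}dV$ are uniformly bounded for some $\gamma>0$. Since $p<q$, for each $N>0$ the functions $\exp(N|\varphi_j-\varphi|^p)$ are bounded in $L^2(dV)$. They tend to $1$ almost everywhere, so their integrals tend to $1$. By (4),
$$\sup_{\operatorname{Ent}(\nu)\le H}\int|\varphi_j-\varphi|^p\,d\nu\le\frac{H+o(1)}{N}.$$
As $N$ is arbitrary,
$$\int|\varphi_j-\varphi|^p\,(d\mu_j+d\mu)\to0.\tag{5}$$

It remains to show that $\mu_\varphi=\mu$. By (5), we can choose positive $\varepsilon_j\to0$ with $\mu_j(\varphi_j+\varepsilon_j\le\varphi)\to0$. Fix $k>1$ and put
$$w_j=\max(\varphi_j+\varepsilon_j,\varphi^k).$$
By (F2), the probability measures $\mu_{w_j}$ and $\mu_j$ agree outside $\{\varphi_j+\varepsilon_j\le\varphi\}\cup\{\varphi_j\le-k\}$. By part 1, this set has $\mu_j$-mass at most $o(1)+Ck^{-p}$. So in total variation norm,
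$$\|\mu_{w_j}-\mu_j\|\le o(1)+2Ck^{-p}.$$
By (F4), $\mu_{w_j}\to\mu_{\varphi^k}$ weakly, and hence $\|\mu_{\varphi^k}-\mu\|\le2Ck^{-p}$.

Since $\mu$ has a density, $\mu(\varphi=-\infty)=0$. Thus $\mathbf 1_{\{\varphi>-k\}}\mu_{\varphi^k}\to\mu$ as $k\to\infty$, which means $\mu_\varphi=\mu$. So $\varphi\in\operatorname{Ent}_H$, and (5) says that $I_p(\varphi_j,\varphi)\to0$. ∎

### 4.3. Dimension one

On a coordinate disc $D=\{|z|<1\}$, the subharmonic function $\varphi+\rho$ is a harmonic function plus
$$U(z)=\int_D\log|z-w|\,F(w)\,dA(w),$$
where $dA$ is area measure, $F\ge0$ and $F\log^+F\in L^1(D)$. For $0<\eta<1$, replacing the kernel by $\log\max(|z-w|,\eta)$ gives a continuous function $U_\eta$. Young's inequality $ab\le a\log^+a+e^b$ yields
$$0\le U_\eta(z)-U(z)\le\int_{D\cap\{|w-z|<\eta\}}\Big(F\log^+F+\frac1{|z-w|}\Big)\,dA(w).$$
The right side tends to $0$ uniformly in $z$ as $\eta\to0$. So $\varphi$ is continuous. ∎

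### 4.4. Sharpness

Let $n\ge2$ and fix one chart. Both examples have the form
$$\phi(z)=\theta(z)\,\chi(\log|z|),$$
extended by zero. On $(-\infty,-\log2]$, the function $\chi$ will be smooth, negative, convex and increasing, with $\chi',\chi''\le1$. It will also be small in $C^2$ on $[-\log4,-\log2]$. Then $\phi$ is $\omega$-psh and $\sup_X\phi=0$.

Let $f$ be the density of $(\omega+dd^c\phi)^n$ away from the origin. On $0<|z|<1/4$, the complex Hessian of $\phi$ has the eigenvalue $\chi'/(2|z|^2)$ with multiplicity $n-1$, and the eigenvalue $\chi''/(4|z|^2)$. So on this set
$$cF\le f\le C\big(F+|z|^{2-2n}\big),\qquad F=(\chi')^{n-1}\chi''\,|z|^{-2n},$$
and in particular $\log f\le C\log(1/|z|)$. Elsewhere $f$ is bounded.

Put $s=\log|z|$ and $d\sigma=(\chi')^{n-1}\chi''\,ds$ on $s<-\log4$. Polar coordinates give
$$\int f\log f\,dV\le C+C\int|s|\,d\sigma,\qquad\int|\phi|^pf\,dV\ge c\int|\chi|^p\,d\sigma.\tag{6}$$
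By Stokes' theorem, $\int_{X\setminus B(0,R)}(f-1)\,dV$ is a boundary integral of size $O(\chi'(\log R))$. In both examples $\chi'(-\infty)=0$. Hence $\mu_\phi=f\,dV$ has mass $1$, and $\phi\in\mathcal E$.

*No inclusion for $p>p^*$.* Take $\chi(s)=-\varepsilon|s|^{n/(n+p)}$ with $\varepsilon>0$ small, and put $b=np/(n+p)$. The condition $p>p^*$ means $b>1$. Up to positive constants, $d\sigma=|s|^{-b-1}ds$ and $|\chi|^p=|s|^b$. By (6), $\phi$ has finite entropy and $E_p(\phi)=\infty$.

*No compactness for $p=p^*$.* For large $L$, take $\phi_L=L^{-1/n}g$, where $g$ is the barrier (3) with $x=0$ and $r=e^{-L}$. Then
$$\chi(s)=\tfrac12L^{-1/n}\log(e^{2s}+e^{-2L}),\qquad d\sigma=L^{-1}(\beta^{n-1}\beta')(s+L)\,ds,$$
where $\beta(s)=(1+e^{-2s})^{-1}$. The function $\beta^{n-1}\beta'$ is positive and decays exponentially at $\pm\infty$. So $\int|s|\,d\sigma\le C$, and the half-line $s\le-L$ has $\sigma$-mass $c/L$. On that half-line,
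$$|\chi|^{p^*}\ge\big(\tfrac12L^{1-1/n}\big)^{p^*}=2^{-p^*}L.$$

By (6), the functions $\phi_L-1$ lie in a fixed $\operatorname{Ent}_H$ and satisfy $I_{p^*}(\phi_L-1,-1)\ge c>0$. As $L\to\infty$ they tend to $-1$ in $L^1$, hence in $\mathcal E^1$ by part 2. So $-1$ is the only possible limit of a subsequence in $\mathcal E^{p^*}$, and no subsequence converges there. ∎
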